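\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Vlasov--Poisson with only one bounded density]{Wasserstein stability for the Vlasov--Poisson system\\ with only one bounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in dimension three Iacobelli's $W_2$ stability estimate for the Vlasov--Poisson system holds when only one of the two solutions has bounded density. The other can be any bounded weak solution of finite energy. If the density bound is merely integrable in time, a velocity moment of order three suffices, and this order is optimal. On the torus, the corresponding statement for finite energy solutions fails in every dimension $d\ge4$.
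\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
Since the work of Dobrushin \cite{Dob}, a standard way to compare two solutions of a Vlasov equation has been to couple their characteristics. For the Coulomb force this was carried out by Loeper \cite{Loe}, who proved uniqueness and $W_2$ stability among solutions with bounded spatial density. Iacobelli \cite{Iac} improved the rate by giving positions a logarithmically larger weight than velocities; see also \cite{Laz} for an earlier anisotropic distance. Her estimate was extended to $W_p$ in \cite{IJ}. Densities with logarithmic singularities were admitted by Miot \cite{Mio}, by Holding and Miot \cite{HM}, by Crippa, Inversi, Saffirio and Stefani \cite{CISS}, and, for $W_p$, by Junn\'e and Rege \cite{JR}.

All these results require \emph{both} densities to lie in every $L^p$, $p<\infty$. The global weak solutions going back to Arsen'ev \cite{Ars} are far from this class: they are bounded and have finite energy, which in dimension three gives $\rho\in L^\infty_tL^{5/3}_x$ and, by a recent result of Wang \cite{Wan}, $\rho\in L^2_{t,x}$. In fact Huang, Wu and Xiong \cite{HWX} have shown that such solutions are not unique in general.

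It is therefore natural to ask whether one bounded density is enough. This is so in dimension one, by a theorem of Hauray \cite{Hau}. The lack of a similar Wasserstein estimate in higher dimension is pointed out in \cite{GPI}. A weak--strong estimate is available in $L^1$ \cite{LS}, but it requires a velocity derivative of the strong solution.

In this paper we answer the question in dimension three. The reference solution has bounded density and no regularity, and it may even be a singular measure in phase space. The rate is the same as in \cite{Iac}.

\subsection{Definitions and main results}
Unless otherwise stated, $\X$ is $\T^3=\R^3/\mathbb Z^3$ or $\R^3$. On the torus, $|z|$ denotes the distance to the origin.

\begin{defin}
For probability measures $\mu,\nu$ on $\X\times\R^3$ we set
$$
W_2(\mu,\nu)^2:=\inf_\pi\int\big(|x-y|^2+|v-w|^2\big)\,d\pi(x,v,y,w),
$$
where $\pi$ ranges over the probability measures with marginals $\mu$ and $\nu$.
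\end{defin}

\noindent{\bf (1) A one-sided $W_2$ stability estimate.}
Let $f,g$ solve the Vlasov--Poisson system, with densities $\rho_f,\rho_g$, and let $\theta=W_2(f(0),g(0))$ be small. Up to the value of the constants, \cite[Theorem 3.1]{Iac} with unit Debye length reads
\begin{equation}\label{eq:intro}
W_2(f(t),g(t))\le C\theta\,|\log\theta|^{1/2}\exp\Big(C|\log\theta|^{1/2}\int_0^tA(s)\,ds\Big),
\end{equation}
where $A=\|\rho_f\|_{L^\infty}+\|\rho_g\|_{L^\infty}$ is assumed to be integrable in time. In Theorem~\ref{thm:main} we prove \eqref{eq:intro} with
$$
A(t)=\max\{1,\|\rho_g(t)\|_{L^\infty}\}
$$
for every bounded weak solution $f$ of finite energy. If $A$ is bounded, nothing else is needed. If $A$ is only integrable, we assume that $f(0)$ has a velocity moment of order three.

In particular, a solution with $\rho_g\in L^\infty_{t,x}$ coincides with every bounded finite energy solution having the same initial datum. This remains true if $\rho_g$ belongs to a suitable Yudovich class (Corollary~\ref{cor:yud}).

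\smallskip
\noindent{\bf (2) Optimality of the assumptions.}
Theorem~\ref{thm:sharp} gives three counterexamples on the torus. The third moment cannot be replaced by any lower one. The bound $f\in L^\infty$ cannot be dropped, or replaced by an $L^q$ bound with $q<2$. Finally, the statement for bounded $A$, which is true on $\T^d$ for $d\le3$, is false for every $d\ge4$.

\begin{remark}
The idea of the proof is the following. The particles of $f$ that are within distance $\delta$ of their partners in $g$ inherit the density bound of $g$ at scales larger than $\delta$. So one only has to control their encounters at distances below $\delta$. There may be many of these at a given instant. However, since $f$ is bounded, a dense cluster contains a wide range of velocities and must disperse. Our main tool, Lemma~\ref{lem:occ}, quantifies this for an arbitrary set of particles whose acceleration is only integrable in time.
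\end{remark}

In Section~\ref{sec:stab} we state the stability theorem and reduce it to two dispersive lemmas, which are proved in Section~\ref{sec:disp}. The counterexamples are in Section~\ref{sec:sharp}. The last section treats unbounded reference densities and lists what remains open.

\section{The \texorpdfstring{$W_2$}{W2} stability estimate revisited}\label{sec:stab}

\subsection{The Vlasov--Poisson system}
We consider
\begin{equation}\label{eq:VP}
\partial_tf+v\cdot\nabla_xf+E_f\cdot\nabla_vf=0,\qquad E_f=K*\rho_f,\qquad \rho_f=\int f\,dv .
\end{equation}
Here $K=\mp\nabla G$, with $-\Delta G=\delta_0-1$ on $\T^3$ and $G=(4\pi|x|)^{-1}$ on $\R^3$. The upper sign is the repulsive case. Outside Section~\ref{sec:sharp} both signs are allowed, since we only use that
$$
K(-z)=-K(z),\qquad |K(z)|\le C|z|^{-2},\qquad|\nabla K(z)|\le C|z|^{-3}.
$$

A \emph{weak solution} on $[0,T]$ is a narrowly continuous curve of probability measures $f(t)$, with $\rho_f$ and $\rho_fE_f$ in $L^1((0,T)\times\X)$, that solves \eqref{eq:VP} in distributions. It is \emph{bounded with finite energy} if, for some $M\ge1$,
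\begin{equation}\label{eq:M}
\|f(t)\|_{L^\infty}+\iint|v|^2f(t)\,dx\,dv\le M\qquad\text{for all }t\in[0,T].
\end{equation}
We write $C$ for universal constants and $\lesssim$ for inequalities with constants depending only on $M$. By the usual interpolation, \eqref{eq:M} gives $\|\rho_f(t)\|_{L^{5/3}}\lesssim1$ and $\|E_f(t)\|_{L^{5/2}}\lesssim1$, so in this class the integrability of $\rho_fE_f$ is automatic.

We use the superposition principle \cite[Theorem 3.4]{AC}: a narrowly continuous curve of probability measures $\mu_t$ solving $\partial_t\mu+\operatorname{div}(B\mu)=0$, with $\iint\frac{|B|}{1+|z|}\,d\mu_t\,dt<\infty$, is the family of time marginals of a probability measure on integral curves of $B$. (For the torus, embed it in a Euclidean space.) Thus every weak solution has a \emph{random characteristic}, that is, a random curve $X\in W^{2,1}(0,T)$ such that
$$
\ddot X=E_f(t,X),\qquad (X(t),\dot X(t))\ \text{ has law }f(t)\text{ for every }t.
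$$
We denote probability and expectation by $\PP$ and $\E$. Primes refer to an independent copy of the probability space, so that $\ddot X=\E'K(X-X')$.

\subsection{A one-sided estimate}
We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $f,g$ be weak solutions of \eqref{eq:VP} on $[0,T]$, with $f$ satisfying \eqref{eq:M}, and set $A(t):=\max\{1,\|\rho_g(t)\|_{L^\infty}\}$. Assume one of the following:
\begin{itemize}
\item[(a)] $A(t)\le M$ for a.e.\ $t$;
\item[(b)] $A\in L^1(0,T)$ and $\iint|v|^3f(0)\,dx\,dv\le M$.
\end{itemize}
There are a universal constant $C_0$ and a number $\theta_0>0$, depending only on $M$ in case {\rm(a)} and on $M,T$ in case {\rm(b)}, with the following property. If $0<\theta\le\theta_0$ and $W_2(f(0),g(0))\le\theta$, then
$$
W_2(f(t),g(t))\le 8\,\theta\,|\log\theta|^{1/2}\exp\Big(C_0|\log\theta|^{1/2}\int_0^tA(s)\,ds\Big)\qquad\text{for all }t\in[0,T].
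$$
In particular, $f(0)=g(0)$ implies $f=g$.
\end{theorem}

\begin{remark}
In case {\rm(a)} the threshold does not depend on $T$. Hence the solutions stay close for times of order $|\log\theta|^{1/2}$, as in \cite{Iac}.
\end{remark}

\begin{remark}
The theorem also holds on $\T^1$ and $\T^2$. Indeed, multiplying both solutions by a fixed smooth, compactly supported probability density in the missing velocity variables gives solutions on $\T^3$ at the same $W_2$ distance.
\end{remark}

Let $X,Y$ be random characteristics of $f,g$. We glue their laws along an optimal coupling of $f(0)$ and $g(0)$, so that they are defined on the same Polish probability space. For $0<h\le1$ we set
$$
Q_h(t):=\big\|\,|X(t)-Y(t)|+h|\dot X(t)-\dot Y(t)|\,\big\|_{L^2(\PP)} .
$$
Then $Q_h(0)\le2W_2(f(0),g(0))$ and $W_2(f(t),g(t))\le Q_h(t)/h$. The choice $h=|\log\theta|^{-1/2}$ is the anisotropic weight of \cite{Iac}, frozen at its initial value. We shall control $Q_h$ over one short time step.

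\begin{prop}\label{prop:step}
There are a universal $c_0\in(0,1)$ and $h_0=h_0(M)\in(0,1)$ such that the following holds. Let $f,g$ be weak solutions, with $f$ satisfying \eqref{eq:M}. Let $0<\theta\le e^{-4}$, $L:=|\log\theta|$, and let $A$ be any function with $A(t)\ge\max\{1,\|\rho_g(t)\|_{L^L}\}$. Suppose that $I=[t_0,t_1]\subset[0,T]$ and $h\le h_0$ satisfy
\begin{equation}\label{eq:adm}
|I|\le h,\qquad hL\int_IA\le c_0 ,
\end{equation}
and assume one of the following:
\begin{itemize}
\item[(a$'$)] $A\le h^{-3}$ a.e.\ on $I$;
\item[(b$'$)] $\PP(|\dot X(t_0)|>r)\le Mr^{-3}$ for all $r>0$.
\end{itemize}
Then $\sup_IQ_h\le4\max\{\theta,Q_h(t_0)\}$.
\end{prop}

The proof relies on two lemmas that concern $f$ alone. Fix $I=[t_0,t_1]$ with $|I|\le1$ and set
$$
\mathcal R:=|\dot X(t_0)|+\int_I|\ddot X|\,dt .
$$
The letter $\ell$ denotes a dyadic length in $\{1,\frac12,\frac14,\dots\}$. The density at scale $\ell$ of an event $S$ is
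$$
\sigma^S_\ell(t,x):=\ell^{-3}\,\PP\big(S\cap\{X(t)\in\mathcal Q\}\big),
$$
where $\mathcal Q$ is the dyadic cube of side $\ell$ containing $x$. We write $\|\cdot\|_p$ for the norm of $L^p(I\times\X)$.

\begin{defin}
Let $0<m\le1\le R$ and $\beta>0$. An event $S$ is an \emph{$(m,R,\beta)$-bundle} if $\PP(S)\le m$, if $\mathcal R\le R$ on $S$, and if there is a deterministic field $F$ on $I\times\X$ such that
$$
|I|\int_I\big(\|F(t)\|_{L^\infty}+\|\nabla F(t)\|_{L^\infty}\big)\,dt\le\frac12,\qquad\int_I|\ddot X-F(t,X)|\,dt\le\beta\quad\text{on }S.
$$
\end{defin}

\begin{lemma}\label{lem:norms}
Assume \eqref{eq:M}. Let $S$ be an $(m,R,\beta)$-bundle and let $U\ge\max\{1,\beta/\ell\}$.
\begin{itemize}
\item[(i)] If $R\lesssim m^{-1/3}$, then $\|\sigma_\ell^S\|_p^p\lesssim(1+U\sqrt m)^{3/4}m^{3-p}$ for $\frac{120}{61}\le p\le\frac{120}{59}$.
\item[(ii)] If $R\lesssim m^{-1/2}$, then $\|\sigma_\ell^S\|_{5/3}^{5/3}\lesssim mU^{1/6}(1+Um)^{1/3}$.
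\item[(iii)] If $R\lesssim m^{-1/2}$ and $\sigma^S_\ell\lesssim U^3$ a.e., then $\|\sigma_\ell^S\|_{5/2}^{5/2}\lesssim mUV^{5/6}$, where $V:=\min\{U,m^{-1/2}\}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:tail}
Assume \eqref{eq:M}. There is $C_M$, depending only on $M$, such that
$$
\PP(\mathcal R>2r)\le\PP(|\dot X(t_0)|>r)+C_Mr^{-3}\qquad\text{for all }r>0.
$$
\end{lemma}

We postpone both lemmas to Section~\ref{sec:disp}, and first deduce the theorem from the proposition.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $h=L^{-1/2}$. Since $\rho_g$ is a probability density, $\|\rho_g\|_{L^L}\le A$. In case (a), condition (a$'$) holds for small $\theta$. In case (b), Lemma~\ref{lem:tail} applied on successive intervals of length at most one gives (b$'$) for every $t_0\le T$, with $M$ replaced by a constant depending on $M$ and $T$.

Divide $[0,t]$ into $n\le1+(c_0h)^{-1}\int_0^tA$ intervals, on each of which the integral of $A$ is at most $c_0h$. As $A\ge1$, they satisfy \eqref{eq:adm}. Proposition~\ref{prop:step} gives $Q_h(t)\le2\cdot4^n\theta$, which implies the estimate. Uniqueness follows by letting $\theta\to0$.
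\end{proof}

\subsection{Proof of Proposition~\ref{prop:step}}
For events $S,\tilde S$ and $\delta>0$ we define
$$
\mathcal I(S,\tilde S;\delta):=\int_I\E\E'\Big[\one_S(\omega)\one_{\tilde S}(\omega')\frac{\one_{\{|X-X'|<\min(1,\delta)\}}}{|X-X'|^2}\Big]dt .
$$
We have $|z|^{-2}\one_{\{|z|<\min(1,\delta)\}}\le4\sum_{\ell\le2\delta}\ell^{-2}\one_{\{|z|<\ell\}}$, and points at distance less than $\ell$ lie in equal or adjacent cubes. So H\"older's inequality gives
\begin{equation}\label{eq:I}
\mathcal I(S,\tilde S;\delta)\le C\sum_{\ell\le2\delta}\ell\,\|\sigma_\ell^S\|_p\,\|\sigma_\ell^{\tilde S}\|_{p'},\qquad\frac1p+\frac1{p'}=1 .
\end{equation}
Next, for $r\ge\theta$ we have $r^{-3/L}\le e^3$. H\"older's inequality then gives the first bound below, and the other two follow from it, the last one by summing over dyadic annuli:
\begin{equation}\label{eq:pot}
\int_{B_r(x)}\frac{\rho_g(t,y)}{|x-y|^2}\,dy\le CAr,\qquad\int_{B_r(x)}\rho_g\le CAr^3,\qquad\int_\X\frac{\rho_g(t,y)}{(|x-y|+\theta)^3}\,dy\le CAL .
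\end{equation}

We may assume $Q_h(t_0)<\infty$. Set
$$
\Gamma:=|X(t_0)-Y(t_0)|+h|\dot X(t_0)-\dot Y(t_0)|+h\int_I|\ddot X-\ddot Y|\,dt .
$$
By Lemma~\ref{lem:tail} and the bound $|\ddot Y|\le CA$, we have $\Gamma\in L^2(\PP)$. On $I$ both $|X-Y|$ and $h|\dot X-\dot Y|$ are at most $\Gamma$. We define
$$
\vartheta:=\max\{\theta,\|\Gamma\|_{L^2(\PP)}\},\qquad\Delta:=\max\{\Gamma,\vartheta\},
$$
so that $\E\Delta^2\le2\vartheta^2$ and $\sup_IQ_h\le2\vartheta$.

\smallskip
\noindent\emph{Step 1: reduction to close encounters.}
The quantity $\mathcal D:=|K(X-X')-K(Y-Y')|$ is symmetric in the two copies. Hence, for a.e.\ $t\in I$,
$$
\E\big[\Delta|\ddot X-\ddot Y|\big]\le\E\E'[\Delta\,\mathcal D]\le2\,\E\E'\big[\Delta\,\mathcal D\,\one_{\{\Delta'\le\Delta\}}\big].
$$
Suppose that $\Delta'\le\Delta$. If $|Y-Y'|\ge4\Delta$, then $\mathcal D\le C\Delta|Y-Y'|^{-3}$. If $|Y-Y'|<4\Delta$, we use $\mathcal D\le C|Y-Y'|^{-2}+C|X-X'|^{-2}$. In this second case $|X-Y'|<5\Delta$, and either $|X-X'|<\Delta'$ or $|X-Y'|\le2|X-X'|$. Altogether,
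$$
\mathcal D\le\frac{C\Delta}{(|Y-Y'|+\theta)^3}+C\frac{\one_{\{|Y-Y'|<4\Delta\}}}{|Y-Y'|^2}+C\frac{\one_{\{|X-Y'|<5\Delta\}}}{|X-Y'|^2}+C\frac{\one_{\{|X-X'|<\Delta'\}}}{|X-X'|^2}.
$$
The first three terms depend on the primed copy only through $Y'$, whose law is $\rho_g$. By \eqref{eq:pot} their $\E'$-expectation is at most $CAL\Delta$. Multiplying the definition of $\Gamma$ by $\Gamma\le\Delta$ and using \eqref{eq:adm}, we obtain
\begin{equation}\label{eq:absorb}
\E\Gamma^2\le\vartheta\,Q_h(t_0)+Cc_0\vartheta^2+Ch\,\mathcal C,\qquad\mathcal C:=\int_I\E\E'\Big[\Delta\frac{\one_{\{|X-X'|<\Delta'\le\Delta\}}}{|X-X'|^2}\Big]dt .
\end{equation}
We claim that, if $c_0$ is a small universal constant,
\begin{equation}\label{eq:claim}
\mathcal C\lesssim h^{-5/6}\vartheta^2 .
\end{equation}
Given this, \eqref{eq:absorb} yields $\E\Gamma^2\le\vartheta Q_h(t_0)+\vartheta^2/2$ for small $c_0$ and $h_0$. So either $\vartheta=\theta$ or $\vartheta\le2Q_h(t_0)$, and the proposition follows. It remains to prove \eqref{eq:claim}.

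\smallskip
\noindent\emph{Step 2: decomposition into bundles.}
Let $k=2$ in case (a$'$) and $k=3$ in case (b$'$). For $i\ge0$ put $m_i:=2^{-i}$. By Lemma~\ref{lem:tail} there are $1\le R_i\lesssim m_i^{-1/k}$ with $\PP(\mathcal R>R_i)\le m_i/4$. Let $\delta_i$ be the least number with $\PP(\Delta>\delta_i)\le m_i/4$, and put $e_i:=m_i\delta_i^2$. Since $\delta_i$ is the value at $m_i/4$ of the decreasing rearrangement of $\Delta$,
\begin{equation}\label{eq:ei}
\vartheta\le\delta_0\le\delta_1\le\cdots,\qquad\sum_ie_i\le8\,\E\Delta^2\le16\,\vartheta^2 .
\end{equation}
Let $S_i$ be the event that $i$ is the first index for which $\Delta\le\delta_i$ and $\mathcal R\le R_i$. These events partition the probability space up to a null set, and $\PP(S_i)\le m_i$.

Let $F:=K_\theta*\rho_g$, where $K_\theta(z):=K(z)\min\{1,|z|/\theta\}^3$. By \eqref{eq:pot},
$$
\|F\|_{L^\infty}+\|\nabla F\|_{L^\infty}\le CAL,\qquad\|F-E_g\|_{L^\infty}\le CA\theta .
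$$
Therefore $|\ddot X-F(t,X)|\le|\ddot X-\ddot Y|+CAL\Delta$. By \eqref{eq:adm}, if $c_0$ is small then $S_i$ is an $(m_i,R_i,2\delta_i/h)$-bundle.

In $\mathcal C$, the pairs with $|X-X'|\ge1$ have $|X-X'|^{-2}\le1<\Delta'$, so they contribute at most $(\E\Delta)^2\le2\vartheta^2$. If the two members of a pair lie in $S_i$ and $S_j$ with $i\le j$, in either order, then $\min\{\Delta,\Delta'\}\le\delta_i$ and $\max\{\Delta,\Delta'\}\le\delta_j$. Hence
\begin{equation}\label{eq:Csum}
\mathcal C\le2\vartheta^2+2\sum_{i\le j}\delta_j\,\mathcal I(S_j,S_i;\delta_i).
\end{equation}

\smallskip
\noindent\emph{Step 3: interaction of two bundles.}
Fix $i\le j$ and $\ell\le2\delta_i$, and write
$$
\sigma_i:=\sigma_\ell^{S_i},\qquad\sigma_j:=\sigma_\ell^{S_j},\qquad U:=\frac{2\delta_i}{h\ell}\ge1,\qquad\nu:=\frac{\delta_j}{\delta_i}\ge1 .
$$
We apply Lemma~\ref{lem:norms} to $S_i$ with parameter $U$, and to $S_j$ with parameter $\nu U$. Note that $\nu\sqrt{m_j}\le4$ by \eqref{eq:ei}.

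In case (b$'$), part (i) of the lemma gives
$$
\|\sigma_j\|_{120/61}\|\sigma_i\|_{120/59}\lesssim U^{3/4}m_j^{21/40}m_i^{19/40}=U^{3/4}\,\frac{e_j^{1/2}e_i^{1/2}}{\delta_i\delta_j}\,2^{-(j-i)/40}.
$$

In case (a$'$) we use that $|X-Y|\le\delta_i$ on $S_i$. By \eqref{eq:pot} this gives $\sigma_i\le CA(\delta_i/\ell)^3\le CU^3$. Let $V=\min\{U,m_i^{-1/2}\}$. Then $1+\nu Um_j\le1+4U\sqrt{m_i}\le5U/V$, so parts (ii) and (iii) give
\begin{align*}
\|\sigma_j\|_{5/3}\|\sigma_i\|_{5/2}&\lesssim m_j^{3/5}(\nu U)^{1/10}(U/V)^{1/5}\cdot m_i^{2/5}U^{2/5}V^{1/3}\\
&\le U^{5/6}\,\nu^{1/10}m_j^{3/5}m_i^{2/5}=U^{5/6}\,\frac{e_j^{11/20}e_i^{9/20}}{\delta_i\delta_j}\,2^{-(j-i)/20}.
\end{align*}

Since $\sum_{\ell\le2\delta_i}\ell\,U^{5/6}\le Ch^{-5/6}\delta_i$, in both cases \eqref{eq:I} implies
$$
\delta_j\,\mathcal I(S_j,S_i;\delta_i)\lesssim h^{-5/6}\,2^{-(j-i)/40}(e_i+e_j).
$$
Together with \eqref{eq:ei} and \eqref{eq:Csum}, this proves \eqref{eq:claim}.\qed

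\section{Dispersion along rough characteristics}\label{sec:disp}

\subsection{An occupation time estimate}
Throughout this section $f$ satisfies \eqref{eq:M}. Given an $(m,R,\beta)$-bundle $S$ and a scale $\ell$, we write $\sigma=\sigma_\ell^S$ and
$$
\tau(D):=\frac1m\int_I\int_\X\sigma\,\one_{\{\sigma>D\}}\,dx\,dt\le1 .
$$
This measures the average time that a particle of the bundle spends in cubes of density larger than $D$.

\begin{lemma}\label{lem:occ}
If $U\ge\max\{1,\beta/\ell\}$, then for all $D>0$
\begin{equation}\label{eq:occ}
\tau(D)\lesssim\frac{m^{1/3}}{D^{2/3}}+\frac{Um^{2/3}}{D^{4/3}}+\frac{(UmR)^{1/2}}{D}+\frac{U^{1/2}mR^2}{D^2}+\frac{mR^2}{D^{5/3}} .
\end{equation}
\end{lemma}

The first term corresponds to the $L^{5/3}_{t,x}$ Strichartz estimate for free transport \cite{CP}, and the second accounts for the rough force. The last three appear only on the torus, where a fast particle can return many times to the same place; see \cite{GL} for free transport in that setting.

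The proof adapts two ideas from Kakeya and restriction theory: Bourgain's bush argument \cite{Bou} and the broad--narrow dichotomy of Bourgain and Guth \cite{BG}. For the broad part we use Serre's compensated integrability theorem \cite{Se1,Se2}: if $\mathsf A\in L^1(\R^4)$ is a compactly supported field of symmetric positive semidefinite $4\times4$ matrices whose row-wise divergence is a finite measure, then
\begin{equation}\label{eq:serre}
\int_{\R^4}(\det\mathsf A)^{1/3}\le C\big(|\operatorname{Div}\mathsf A|(\R^4)\big)^{4/3}.
\end{equation}
Wang \cite{Wan} applied this theorem to the mass--momentum tensor of a whole Vlasov--Poisson solution, in combination with the velocity covariance ellipsoid. We use the same objects for a bundle.

\begin{proof}[Proof of Lemma~\ref{lem:occ}]
Set $b:=|\ddot X-F(t,X)|$ and $s:=(m/D^2)^{1/3}$, and let $N\ge1$ be an integer. On the torus we lift the curves to $\R^3$.

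\smallskip
\noindent\emph{Step 1: two positions almost determine the velocity.}
Let $t,t'\in I$ and $r:=|t-t'|>0$. Consider two lifted curves of $S$, for each of which the integral of $b$ between $t$ and $t'$ is at most $\beta/N$. Suppose that they are at the same point at time $t$, and in the same cube of side $\ell$ at time $t'$. Let $Z$ be their difference and $u$ the maximum of $|\dot Z|$ between $t$ and $t'$. On that interval $|Z|\le u|I|$, so $\int|\ddot Z|\le u/2+2\beta/N$. The mean of $\dot Z$ has norm at most $\sqrt3\,\ell/r$. Therefore $u\le\sqrt3\,\ell/r+u/2+2\beta/N$, and
\begin{equation}\label{eq:two}
u\le4\ell\,\big(r^{-1}+U/N\big).
\end{equation}

\smallskip
\noindent\emph{Step 2: counting pairs of visits.}
Let $\Omega_t$ be a union of cubes on which $\sigma(t,\cdot)>D$, and let $\mathcal G_t\subset S\cap\{X(t)\in\Omega_t\}$ be events, both depending measurably on $t$, such that
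$$
q(t):=\PP(\mathcal G_t)\ge\tfrac12D|\Omega_t| .
$$
Let $P:=\int_Iq\le m$, which we may assume to be positive. Let $\mathcal G_{t,t'}$ be the part of $\mathcal G_t\cap\mathcal G_{t'}$ where $|\int_t^{t'}b|\le\beta/N$. Suppose that, whenever $r=|t-t'|\le1/N$, the curves of $\mathcal G_{t,t'}$ through a given lifted point at time $t$ reach at most $n(r)$ lifts of any given cube at time $t'$. On $\R^3$ we take $n=1$.

The set $\Omega_{t'}$ consists of $\ell^{-3}|\Omega_{t'}|$ cubes. So by \eqref{eq:two}, on $\mathcal G_{t,t'}$ and for each given $X(t)\in\Omega_t$, the possible velocities $\dot X(t)$ form a set of measure at most $C|\Omega_{t'}|\,n(r)(r^{-1}+U/N)^3$. Since $f(t)\le M$,
\begin{equation}\label{eq:pair}
\PP(\mathcal G_{t,t'})\lesssim D^{-2}q(t)q(t')\,n(r)\big(r^{-1}+U/N\big)^3 .
\end{equation}

Cut $I$ into at most $2N$ deterministic intervals $J$ with $|J|\le1/N$ and $\int_Jq\le P/N$. For each outcome in $S$, refine this to a partition into at most $3N$ intervals on which also $\int b\le\beta/N$. The Cauchy--Schwarz inequality, first on $S$ and then over this partition, gives
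$$
P^2\le m\,\E\Big(\int_I\one_{\mathcal G_t}\,dt\Big)^2\le3Nm\sum_J\iint_{J\times J}\PP(\mathcal G_{t,t'})\,dt\,dt' .
$$
Put $\lambda:=P/(12Nm)$. The pairs with $|t-t'|\le\lambda$ contribute at most $6Nm\lambda P=P^2/2$ to the right-hand side. For the others we use \eqref{eq:pair} and $\sum_J(\int_Jq)^2\le P^2/N$. Dividing by $P^2$, we get
\begin{equation}\label{eq:count}
1\lesssim s^3\sup_{\lambda\le r\le1/N}n(r)\big(r^{-1}+U/N\big)^3,\qquad\text{where }\ \frac Pm=12N\lambda .
\end{equation}

\smallskip
\noindent\emph{Step 3: the whole space, and high densities on the torus.}
Take $\Omega_t=\{\sigma(t,\cdot)>D\}$ and $\mathcal G_t=S\cap\{X(t)\in\Omega_t\}$, so that $P/m=\tau(D)$. As speeds are at most $R$, we can take $n(r)=C(1+Rr)^3$. Then \eqref{eq:count} gives, for some $C_1=C_1(M)$,
$$
1\le C_1s\Big(\frac1\lambda+\frac UN+R+\frac{RU}{N^2}\Big).
$$
On $\R^3$ the last two terms are absent. Let $N$ be the least positive integer with $C_1sU/N\le1/4$ and $C_1sRU/N^2\le1/4$. If $\X=\R^3$, or if $C_1sR\le1/4$, we deduce that $\lambda\le4C_1s$. Hence
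$$
\tau(D)\lesssim Ns\lesssim s+Us^2+(UR)^{1/2}s^{3/2},
$$
and these are the first three terms of \eqref{eq:occ}. From now on $\X=\T^3$ and $sR\gtrsim1$.

\smallskip
\noindent\emph{Step 4: narrow cubes.}
For a cube $\mathcal Q$ on which $\sigma(t,\cdot)>0$, let $\bar v$ and $\Sigma$ be the mean and the covariance matrix of $\dot X(t)$, conditioned on $S\cap\{X(t)\in\mathcal Q\}$. The matrix $\Sigma$ is invertible because $f(t)$ has a density. Let $\mathcal V>0$ be a number to be chosen. A cube with $\sigma>D$ is called \emph{narrow} if $\det\Sigma\le\mathcal V^2$, and \emph{broad} otherwise. We split $\tau(D)=\tau_{\rm n}+\tau_{\rm b}$ accordingly.

By Markov's inequality, the ellipsoid
$$
\mathcal E_{t,\mathcal Q}:=\{v:\ \Sigma^{-1}(v-\bar v)\cdot(v-\bar v)\le6\}
$$
carries at least half of the conditional law. Let $\Omega_t$ be the union of the narrow cubes. Let $\mathcal G_t$ be the part of $S$ where $X(t)$ lies in a narrow cube $\mathcal Q$ and $\dot X(t)\in\mathcal E_{t,\mathcal Q}$. Then Step 2 applies, and $\tau_{\rm n}\le2P/m$.

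We choose $N=\lceil U^{1/2}\rceil$. For $r\le1/N$ we have $U/N\le1/r$, and on $\mathcal G_{t,t'}$
$$
|X(t')-X(t)-(t'-t)\dot X(t)|\le r\Big(\int_I\|F\|_{L^\infty}+\frac\beta N\Big)\le\frac12+\frac{U\ell}{N^2}\le2 .
$$
Thus $X(t')$ lies in the $2$-neighbourhood of an ellipsoid determined by $X(t)$. Its semi-axes are $ra_1,ra_2,ra_3$, where $a_i\le CR$ and $a_1a_2a_3\le C\mathcal V$. Such a neighbourhood meets at most $C\prod_i(1+ra_i)$ lifts of a given cube. So we can take $n(r)=C(1+R^2r^2+\mathcal Vr^3)$, and \eqref{eq:count} becomes
$$
1\le C_2s^3\big(\lambda^{-3}+R^2\lambda^{-1}+\mathcal V\big),\qquad C_2=C_2(M).
$$
We fix $\mathcal V:=(2C_2s^3)^{-1}$. Then $\lambda\lesssim s+s^3R^2\lesssim s^3R^2$, so $\tau_{\rm n}\lesssim U^{1/2}s^3R^2$. This is the fourth term of \eqref{eq:occ}.

\smallskip
\noindent\emph{Step 5: broad cubes.}
Let $\chi\ge0$ be smooth and periodic, with $\int_{\T^3}\chi\le C$ and $\chi(z)\ge\ell^{-3}$ for $|z|\le2\ell$. Fix a nonnegative $\eta\in C_c^\infty(\R^3)$ equal to one on $[0,1]^3$. For an interval $J\subset I$ with $|J|\le1/R$, we define, in the variables $(Rt,x)\in\R^4$,
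$$
\mathsf A:=\one_J(t)\,\eta(x)\,\E\big[\one_S\,\chi(x-X(t))\,\zeta\otimes\zeta\big],\qquad\zeta:=\big(1,\dot X(t)/R\big).
$$
In these variables the derivative of $\chi(x-X(t))$ in the direction $\zeta$ vanishes. So $\operatorname{Div}\mathsf A$ consists of the terms in which $\one_J$, $\eta$ or $\zeta$ is differentiated. Each has mass at most $Cm$, because $R|J|\le1$ and, on $S$, $|\zeta|\le2$ and $\int_I|\ddot X|\le R$.

On $J\times[0,1]^3$, discarding the particles outside the cube that contains $x$ shows that $\det\mathsf A\ge R^{-6}\sigma^4\det\Sigma$. Hence \eqref{eq:serre} gives $\int_J\int_{\T^3}\sigma^{4/3}(\det\Sigma)^{1/3}\,dx\,dt\le CRm^{4/3}$. Summing over at most $2R$ intervals, we obtain
$$
m\,\tau_{\rm b}\,D^{1/3}\mathcal V^{2/3}\le CR^2m^{4/3}.
$$
Since $\mathcal V\gtrsim D^2/m$, it follows that $\tau_{\rm b}\lesssim mR^2D^{-5/3}$, the last term of \eqref{eq:occ}.
\end{proof}

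\subsection{Proof of Lemma~\ref{lem:norms}}
Since $f\le M$ and speeds are at most $R$, we have $\sigma\lesssim R^3$. We use the formula
\begin{equation}\label{eq:cake}
\|\sigma\|_p^p=(p-1)\,m\int_0^{\|\sigma\|_\infty}\tau(D)D^{p-2}\,dD .
\end{equation}
As $\tau\le1$, each term of \eqref{eq:occ} can be replaced by its minimum with $1$. Below, the five contributions are listed in the order of \eqref{eq:occ}.

\smallskip
(i) Let $\xi:=1+U\sqrt m$. For $\alpha\ge1$ we have $D\min\{1,aD^{-\alpha}\}\le a^{1/\alpha}$. Using $R\lesssim m^{-1/3}$ and $U\le\xi m^{-1/2}$, we get
$$
D\tau(D)\lesssim(mD)^{1/3}+\xi^{3/4}m^{1/8}+\xi^{1/2}m^{1/12}+\xi^{1/4}m^{1/24}+m^{1/5}.
$$
Also $D\tau(D)\le D$, and $\min\{D,m^{1/24}\}\le(mD)^{1/25}$. Only $D\lesssim1/m$ is relevant, and in that range we conclude that $D\tau(D)\lesssim\xi^{3/4}(mD)^{1/25}$. Since $\frac{120}{61}>2-\frac1{25}$, the claim follows from \eqref{eq:cake}.

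\smallskip
(ii) Now $R\lesssim m^{-1/2}$, and \eqref{eq:occ} reads
\begin{equation}\label{eq:occ2}
\tau(D)\lesssim m^{1/3}D^{-2/3}+Um^{2/3}D^{-4/3}+U^{1/2}m^{1/4}D^{-1}+U^{1/2}D^{-2}+D^{-5/3}.
\end{equation}
For $\alpha>p-1$ one has
\begin{equation}\label{eq:elem}
\int_0^\infty\min\{1,aD^{-\alpha}\}D^{p-2}\,dD=C_{\alpha,p}\,a^{(p-1)/\alpha}.
\end{equation}
With $p=5/3$ this applies to the last four terms. For the first we use $\sigma\lesssim m^{-3/2}$. We find
$$
m^{-1}\|\sigma\|_{5/3}^{5/3}\lesssim m^{1/3}\log\tfrac2m+U^{1/2}m^{1/3}+U^{1/3}m^{1/6}+U^{1/6}+1\lesssim U^{1/6}(1+Um)^{1/3}.
$$

\smallskip
(iii) Here $\sigma\lesssim V^3$. With $p=5/2$, we integrate the first three terms of \eqref{eq:occ2} directly and use \eqref{eq:elem} for the last two:
$$
m^{-1}\|\sigma\|_{5/2}^{5/2}\lesssim m^{1/3}V^{5/2}+Um^{2/3}V^{1/2}+U^{1/2}m^{1/4}V^{3/2}+U^{3/8}+1 .
$$
Since $m\le V^{-2}$ and $1\le V\le U$, each term is at most $UV^{5/6}$.\qed

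\subsection{Proof of Lemma~\ref{lem:tail}}
It suffices to show that, for all $R$ larger than a constant depending on $M$, the event
$$
\mathcal B_R:=\Big\{|\dot X(t_0)|\le R,\quad R<\int_I|\ddot X|\le2R\Big\}
$$
has probability at most $R^{-3}$. The lemma then follows by summing over $R=2^jr$, $j\ge0$, the case of bounded $r$ being trivial.

Suppose that $\PP(\mathcal B_R)>R^{-3}$. Since $f(t_0)$ has no atoms, there is $S\subset\mathcal B_R$ with $\PP(S)=R^{-3}$. This is an $(R^{-3},3R,2R)$-bundle, with $F=0$. For $\ell\le2/R$, Lemma~\ref{lem:norms}(i) gives
$$
\|\sigma_\ell^S\|_2\lesssim(R^{1/2}\ell)^{-3/8}R^{-3/2}.
$$
The bound $\|\rho_f(t)\|_{L^{5/3}}\lesssim1$ has two consequences. First, the averages of $\rho_f$ on cubes of side $\ell$ have $L^2$ norm $\lesssim\ell^{-3/10}$. Second, by H\"older's inequality, the force exerted from distances at least $1/R$ is $\lesssim R^{4/5}$. Using \eqref{eq:I} for the remaining distances, we get
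$$
R^{-2}\le\E\Big[\one_S\int_I|\ddot X|\Big]\lesssim R^{-3+4/5}+\sum_{\ell\le2/R}\ell^{\,1-\frac3{10}-\frac38}R^{-\frac3{16}-\frac32}\lesssim R^{-2-\frac1{80}} .
$$
This is impossible for large $R$.\qed

\section{Optimality of the assumptions}\label{sec:sharp}

In this section we consider the repulsive system on $\T^d$, $d\ge3$. Theorem~\ref{thm:main} gives a bound of the form $\theta^{1-o(1)}$. The following examples lose a power of $\theta$.

\begin{theorem}\label{thm:sharp}
In each of the cases below there exist $M,\gamma>0$, times $T_n\le1$, and smooth solutions $f_n,g_n$ on $[0,T_n]$, with kinetic energies bounded by $M$, such that
$$
0<\theta_n:=W_2(f_n(0),g_n(0))\to0,\qquad\sup_{t\le T_n}W_2(f_n(t),g_n(t))\ge\theta_n^{1-\gamma},
$$
and such that the stated bounds hold.
\begin{itemize}
\item[(i)] $d=3$ and $2\le k<3$. Here $T_n=1$ and
$$\|f_n\|_{L^\infty}+\iint|v|^kf_n(0)\,dx\,dv+\int_0^1\|\rho_{g_n}(t)\|_{L^\infty}\,dt\le M.$$
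\item[(ii)] $d=3$ and $1\le q<2$. Here $\|f_n(t)\|_{L^q}+\|\rho_{g_n}(t)\|_{L^\infty}\le M$ on $[0,T_n]$.
\item[(iii)] $d\ge4$. Here $\|f_n(t)\|_{L^\infty}+\|\rho_{g_n}(t)\|_{L^\infty}\le M$ on $[0,T_n]$.
\end{itemize}
\end{theorem}

Cases (ii) and (iii) are to be compared with Theorem~\ref{thm:main}(a), whose constants do not depend on $T$.

\begin{proof}
Both solutions consist of a homogeneous background and a small fast cloud. The cloud of $f$ is more compressed, so it gains more speed as it expands.

\smallskip
\noindent\emph{Step 1: the data.}
Let $\mu\to0$. Let $\ell,\delta,w$ be powers of $\mu$, to be chosen in Step 3, and set $\kappa:=\mu\,\ell^{2-d}w^{-1}$. We shall have
\begin{equation}\label{eq:par}
\ell\ll\delta\ll\kappa\ll1\ll w,\qquad\mu w^2\le1,
\end{equation}
where $\ll$ means that the ratio is a positive power of $\mu$. In this proof $\ell$ need not be dyadic, and implicit constants are independent of $\mu$.

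Let $\phi,\psi$ be smooth probability densities on $\R^d$, supported in $\{|v|\le1\}$ and $\{1\le|v|\le2\}$ respectively. Write $\phi_r:=r^{-d}\phi(\cdot/r)$, and similarly for $\psi$. We set
$$
f(0):=(1-\mu)\phi(v)+\mu\,\phi_\ell(x)\psi_w(v),\qquad g(0):=(1-\mu)\phi(v)+\mu\,\phi_\delta(x)\psi_w(v).
$$
Then $0<W_2(f(0),g(0))\le\sqrt\mu\,\delta$. The smooth solutions exist as long as $\int\|E\|_{L^\infty}dt$ is finite. We write $f=f^{\rm b}+f^{\rm c}$ for the two parts of the datum transported by the flow of $f$, and $\rho^{\rm b},\rho^{\rm c}$ for their densities.

As long as $\int_0^t\|E_f\|_{L^\infty}\le1$, speeds are at most $2$ in the background and comparable to $w$ in the cloud. Hence $\rho^{\rm b}\lesssim1$ and $\rho^{\rm c}\lesssim\mu\ell^{-d}$, which give $|K*\rho^{\rm b}|\lesssim1$ and $|K*\rho^{\rm c}|\lesssim\mu\ell^{1-d}$. The same holds for $g$, with $\delta$ in place of $\ell$. Let $t_*:=\Lambda\ell/w$, where $\Lambda$ is a large constant on which implicit constants do not depend until it is fixed. By a continuity argument, for small $\mu$ both solutions exist on $[0,t_*]$, have bounded kinetic energy there, and
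\begin{equation}\label{eq:kick}
\int_0^{t_*}\|E_f\|_{L^\infty}\lesssim\Lambda\kappa,\qquad\int_0^{t_*}\|E_g\|_{L^\infty}=o(\kappa),\qquad\sup_{t\le t_*}\|\rho_g(t)\|_{L^\infty}\lesssim1+\mu\delta^{-d}.
\end{equation}

\smallskip
\noindent\emph{Step 2: separation.}
Let $H_f(t):=\iint(|v|-2)_+^2f(t)$, and define $H_g$ in the same way. Only the clouds contribute on $[0,t_*]$, and $H_f(0)=H_g(0)$. Since $(|v|-2)_+$ is $1$-Lipschitz, $W_2(f,g)\ge\sqrt{H_f}-\sqrt{H_g}$. By \eqref{eq:kick},
$$
\sqrt{H_g(t_*)}-\sqrt{H_g(0)}=o(\sqrt\mu\,\kappa).
$$
Add a constant to $G$ so that $G(z)$ is comparable to $|z|^{2-d}$, and set $\mathcal P:=\int\rho^{\rm c}\,G*\rho^{\rm c}$. The continuity equation for $\rho^{\rm c}$ gives $\mathcal P'=-2\iint v\cdot(K*\rho^{\rm c})f^{\rm c}$. Therefore
$$
H_f'=\iint\Big(2v-4\frac v{|v|}\Big)\cdot E_f\,f^{\rm c}=-\mathcal P'+O\big(\mu w+\mu\|E_f\|_{L^\infty}\big),
$$
and so $H_f(t_*)-H_f(0)=\mathcal P(0)-\mathcal P(t_*)+O(\Lambda\mu\kappa)$.

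Initially $\mathcal P(0)$ is comparable to $\mu^2\ell^{2-d}=\mu w\kappa$. At time $t_*$ the cloud has not wrapped around the torus, and by \eqref{eq:kick} its particles satisfy $|x-t_*v|\le2\ell$. Hence $\rho^{\rm c}(t_*)\lesssim\mu(\Lambda\ell)^{-d}$ and $\mathcal P(t_*)\lesssim\Lambda^{2-d}\mu w\kappa$. Fixing $\Lambda$ large, we get $H_f(t_*)-H_f(0)\gtrsim\mu w\kappa$. Since $H_f\lesssim\mu w^2$, it follows that
$$
W_2(f(t_*),g(t_*))\gtrsim\sqrt\mu\,\kappa .
$$
As $\delta\ll\kappa$, this is the required loss of a power.

\smallskip
\noindent\emph{Step 3: the parameters.}
The following choices satisfy \eqref{eq:par}:
$$
\begin{array}{lllll}
\text{(i)}&w=\mu^{-1/k},&\ell=\mu^{2/3+3\epsilon},&\delta=\mu^{2/3+\epsilon},&\kappa=\mu^{2/3};\\[2pt]
\text{(ii)}&w=\mu^{-\epsilon},&\ell=\mu^{2/3+2\epsilon},&\delta=\mu^{1/3},&\kappa=\mu^{1/3-\epsilon};\\[2pt]
\text{(iii)}&w=\delta^{-3/(2d-6)},&\ell=\delta/w,&\delta=\mu^{1/d},&\kappa=\delta^{1/2}.
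\end{array}
$$
In (i) we take $3\epsilon=\frac1k-\frac13$. In (ii) we take $0<\epsilon<\frac13$ with $(q-1)(1+3\epsilon)\le1$.

In (i) and (iii) we have $(\ell w)^d=\mu$, so $f$ is uniformly bounded, and in (i) also $\mu w^k=1$. In (ii), $\|f^{\rm c}\|_{L^q}^q\lesssim\mu^{1-(q-1)(1+3\epsilon)}\le1$. In (ii) and (iii), $\rho_g$ is uniformly bounded by \eqref{eq:kick}. This settles these two cases, with $T_n=t_*$.

\smallskip
\noindent\emph{Step 4: case {\rm(i)} up to time one.}
Both solutions are global \cite{BR}. Their initial energies are bounded, so their kinetic energies remain bounded. Let $a(t):=\|\rho_g(t)-1\|_{L^\infty}$ and $\alpha(t):=\int_0^ta$. Splitting $K$ at scale $\delta$, we have
$$
\|E_g\|_{L^\infty}\lesssim a,\qquad|E_g(x)-E_g(y)|\lesssim a\,|\log\delta|\,(|x-y|+\delta).
$$
Suppose that $t\le1$ and $\alpha(t)\le\mu^{\epsilon/2}$. Velocities have changed by $O(\alpha(t))$ and $\phi$ is Lipschitz with compact support, so the background density of $g$ is $1+O(\mu+\alpha(t))$.

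For the cloud, take two lifted characteristics that meet at time $t$ and start in the same lift of the ball $B_\delta(0)$. As in the proof of \eqref{eq:two}, their maximal relative speed $u$ satisfies $u\le2\delta/t+C\alpha(t)|\log\delta|(u+\delta)$, so $u\le5\delta/t$ for small $\mu$. At most $C(1+wt)^3$ lifts are within reach of a given point. Thus the cloud density of $g$ is bounded by a constant times
$$
\frac\mu{(\delta w)^3}\min\Big\{w^3,\ (1+wt)^3\frac{\delta^3}{t^3}\Big\}\lesssim\mu+\frac\mu{(\delta+wt)^3}.
$$
The integral of the right-hand side over $[0,1]$ is $\lesssim\mu+\mu/(\delta^2w)\lesssim\mu^\epsilon$. Hence $\alpha(t)\lesssim\mu^\epsilon+\int_0^t\alpha$. Gr\"onwall's lemma and a continuity argument give $\alpha(1)\lesssim\mu^\epsilon$, which completes the proof.
\end{proof}

\section{Summary, extensions, and open questions}

In the proof of Theorem~\ref{thm:main}, interactions at distances larger than the displacement are controlled by the density of $g$, and those at smaller distances by the dispersion of $f$. For this reason Proposition~\ref{prop:step} involves only one Lebesgue norm of $\rho_g$. It therefore also gives a one-sided form of the uniqueness criteria of \cite{Mio,CISS}.

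\begin{corol}\label{cor:yud}
Let $\Theta\ge1$ be nondecreasing, with $\Theta(p+3)\le4\Theta(p)$ for large $p$ and
$$
\int_1^\infty\frac{dp}{\sqrt{p\,\Theta(p)}}=\infty .
$$
Let $f,g$ be weak solutions of \eqref{eq:VP} on $[0,T]$ with $f(0)=g(0)$. If $f$ satisfies \eqref{eq:M} and $\sup_t\|\rho_g(t)\|_{L^p}\le\Theta(p)$ for all $1\le p<\infty$, then $f=g$.
\end{corol}

\begin{proof}
For large $n$, apply Proposition~\ref{prop:step} in case (a$'$) with $\theta_n=e^{-3n}$, $A=\Theta(3n)$ and $h_n=(3n\Theta(3n))^{-1/2}$. Note that $h_{n-1}\le3h_n$. Hence $Q_{h_n}(t_0)\le\theta_n$ implies
$$
Q_{h_{n-1}}\le12\,\theta_n\le\theta_{n-1}\qquad\text{on }[t_0,t_0+c_0h_n]\cap[0,T].
$$
Start at $t_0=0$ with an index $n$, and descend to a large fixed index $n_0$. We obtain $\|X(t)-Y(t)\|_{L^2(\PP)}\le\theta_{n_0}$ for all $t\in[0,T]$ with $t\le c_0\sum_{n_0<j\le n}h_j$. The sum diverges as $n\to\infty$, so the bound holds on $[0,T]$. Letting $n_0\to\infty$ gives $X=Y$.
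\end{proof}

Three questions are left open. The first is whether Theorem~\ref{thm:main}(a) holds for $f\in L^\infty_tL^q$ with $2\le q<\infty$; Theorem~\ref{thm:sharp} excludes only $q<2$. The second is the optimal moment when $A\in L^p(0,T)$ with $1<p<\infty$, since we have settled only the two endpoints. The third concerns the quasi-neutral regime of \cite{Iac}. By rescaling, our theorem applies to the system with any Debye length $\varepsilon>0$, but the threshold $\theta_0$ then depends on $\varepsilon$, and we have not tracked this dependence.

\end{document}
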